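\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\proof{\noindent{\it Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rad}{rad}
\def\cT{{\mathcal T}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\C{{\mathbb C}}
\def\Q{\widetilde{Q}}
\def\s{\vskip6pt}

\begin{document}

\title{\bf Strict positivity of Lagrangian Thom polynomials:\\
a hyperplane section theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
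\maketitle

\begin{abstract}
Mikosz, Pragacz and Weber proved that the $\Q$-function coefficients of a
Lagrangian Thom polynomial are nonnegative. We ask which of them are positive.
Among the partitions that occur there is a largest one, $\lambda$, in the
dominance order. In corank at most two we show that every strict partition
below $\lambda$ occurs, with exactly one exception. In any corank $r$ and in
codimension at least $K^r$, where $K$ is an absolute constant, we determine the
partitions that occur from those of a hyperplane section, which has corank
$r-1$. A bound exponential in $r$ is necessary.
\end{abstract}

\section{Introduction}

The subject of this paper is the {\it support} of the Thom polynomial of a
Lagrange singularity. A Lagrange singularity type $\Sigma$ of codimension $d$
has a Thom polynomial
$$
\cT^\Sigma=\sum_I\alpha_I(\Sigma)\,\Q_I\,,
$$
where $I=(I_1>I_2>\cdots)$ runs over the strict partitions of $d$, and the
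$\Q_I$ are the functions of Pragacz and Ratajski \cite{PR}. The main theorem of
Mikosz, Pragacz and Weber \cite{MPW1} says that $\alpha_I(\Sigma)\ge0$.

In \cite{MPW2}, the same authors extended this to a family of bases for
Legendre singularities. They also proved that the Lagrangian Thom polynomial of
a nonempty stable Legendre class is nonzero, so that at least one coefficient
is positive. Many individual polynomials were computed by Kazarian \cite{Ka},
and further ones recently by Feh\'er and Matszangosz \cite{FM}. We know of no
earlier result deciding which coefficients are positive, even for the series
$A_\mu$ and $D_\mu$.

\s

We relate this question to {\it hyperplane sections}. In the stable range, an
irreducible type $\Sigma$ is a family of critical points of functions. Let $r$
be the corank of its general member, and $m$ the multiplicity, that is, the
order of the function left after splitting off the squares. Restricting the
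functions to a hyperplane gives a type $\Sigma'$ of corank $r-1$. If we repeat
this, the successive drops of codimension form a strict partition $\lambda$ of
$d$. It is not hard to see that $\alpha_\lambda>0$, and that $\alpha_I=0$
unless $I\le\lambda$ in the dominance order (Theorem \ref{lead}). The problem
is what happens below $\lambda$.

Our main result, Theorem \ref{main}, is the equivalence
\begin{equation}\label{equiv}
\alpha_I(\Sigma)>0\ \Longleftrightarrow\
(I_2,I_3,\ldots)\hbox{ contains some $J$ with }\alpha_J(\Sigma')>0\,.
\end{equation}
We prove it in two ranges.
\begin{itemize}
\item It holds for $r\le2$, except for the coefficient $\alpha_{421}(X_9)$,
which is zero. Thus in corank one all the coefficients are positive. In corank
two, apart from this exception, $\alpha_I>0$ if and only if $I_1\le d-m+2$.
This covers all simple singularities and all singularities of plane curves.
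\item It holds in every corank when $d\ge K^r$, with $K=10^{12}$. It follows
that the support is exactly $\{I\le\lambda\}$ when $m\ge2Kr$. For the orbit of
one isolated singularity, $m\ge5K\log(2r+2)$ is enough.
\end{itemize}
We also show that (\ref{equiv}) is false in general: it fails for some types
with $d>2^r$ and $m=r/3$. So the bounds $d\ge K^r$ and $m\ge 2Kr$ are optimal
up to the value of $K$, which we have not tried to optimize. For $r\ge3$ and
$d<K^r$ we do not obtain an explicit description of the support.

\s

Several ideas come from elsewhere. Testing an intersection number on tangent
spaces by means of Kleiman's theorem \cite{Kl} is a method of Schubert
calculus, see Belkale \cite{Be} and Purbhoo and Sottile \cite{PS}. The model
for our question is the description of positive multidegrees by dimensions of
projections in \cite{CCLMZ}. Theorem \ref{lead} is a close relative of that
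result; compare also \cite{CLM} and \cite{ND}. Lemma \ref{green} is a rough
form of Green's restriction theorem \cite{Gr}. The main work in the present
paper is a maximal rank theorem for products of general power series
(Propositions \ref{large} and \ref{two}).

\s

The paper is organized as follows.

In Section \ref{jets}, we describe singularity types by jets of functions and
define their hyperplane sections.

In Section \ref{cells}, we translate the inequality $\alpha_I>0$ into a
statement on products of functions.

In Section \ref{supp}, we state the main theorem and give the dimension count
on which its proof rests. The proof is completed in Section \ref{high} for
large codimension, and in Section \ref{low} for corank at most two.

Section \ref{examples} contains examples, including those which show that our
bounds have the right order of growth.

\section{Jets of functions and hyperplane sections}\label{jets}

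We use the setting of \cite{MPW1}. Let $V=W\oplus W^*$ be the standard
symplectic space of dimension $2n$, with coordinates $q_i$ on $W$ and $x_i$ on
$W^*$. Fix $k\ge1$, and let $\cL$ be the space of $k$-jets at $0$ of Lagrangian
submanifolds of $V$. The connected group $\Aut(V)$ of $k$-jets of
symplectomorphisms acts transitively on $\cL$. Its subgroup preserving the
fibration $V\to W$ is denoted by $H$.

A {\it Lagrange singularity type} is a closed, pure-dimensional, $H$-invariant
algebraic subset $\Sigma\subset\cL$. The space $\cL$ retracts onto the
Lagrangian Grassmannian $LG(V)$, with tautological bundle $R$, and the numbers
$\alpha_I$ are defined by
$$
[\Sigma]=\sum_I\alpha_I(\Sigma)\,\Q_I(R^*)\,.
$$
Since $H$ is connected, the components of a type are types. By nonnegativity, a
coefficient of $\Sigma$ is positive exactly when it is positive for some
component. So {\it we consider only irreducible types}, and write $d$ for the
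codimension.

\s

Let $\m=\m_n$ be the maximal ideal of $\cO_n=\C[[x_1,\ldots,x_n]]$, and put
$\cJ_n=\m^2/\m^{k+2}$. Sending $f$ to the submanifold $q=\nabla f(x)$, we
identify $\cJ_n$ with an open subset of $\cL$. This subset meets every
$H$-orbit, as one sees by applying a general linear element of $H$. Hence
$\Sigma$ is the closure of
$$
S=\Sigma\cap\cJ_n\,.
$$
Let $G_n$ be the group of jets of changes of the variables $x_i$.

\begin{definition}
The type $\Sigma$ is {\it stable} if $d\le n$ and $S$ is $G_n$-invariant.
\end{definition}

The word refers to the range of $n$, not to the stability of individual germs.
The tangent space to $G_nf$ is $\m\Jac(f)$, where $\Jac(f)$ is the Jacobian
ideal. The Lie algebra of $H$ consists of the Hamiltonians
$A(q)+\sum x_iB_i(q)$ of order at least two. So the tangent space to $Hf$
consists of the jets
\begin{equation}\label{Horb}
A(\nabla f)+\sum x_iB_i(\nabla f)\,,
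\end{equation}
and it lies in $\m\Jac(f)$. Therefore every irreducible closed $G_n$-invariant
subset of $\cJ_n$ of codimension at most $n$ defines a stable type. Conversely:

\begin{lemma}\label{stable}
If $n\ge d+\binom{d+k}{k}$, then every type of codimension $d$ is stable.
\end{lemma}
\proof
Let $r$ be the corank of the Hessian of a general $f\in S$. Then
$\binom{r+1}2\le d$, so $r\le d$. For any $f$ of corank $r$, the algebra
$A_f=\cO_n/(\Jac(f)+\m^{k+1})$ has dimension at most $\binom{d+k}k$. Call $f$
good if $1,x_1,\ldots,x_n$ span $A_f$. Among the $n$-tuples in the maximal
ideal of $A_f$, those which do not span it have codimension greater than $d$.
Hence, in each $G_n$-orbit of corank $r$, the jets which are not good have
codimension greater than $d$. Thus a general $f\in S$ is good.

For such $f$, Nakayama's lemma shows that $1,x_1,\ldots,x_n$ generate
$\cO_n/\m^{k+1}$ over the ring of power series in $\nabla f$. So the jets
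(\ref{Horb}) fill $\m\Jac(f)$. The vector fields of the connected group $G_n$
are therefore tangent to $S$, and $S$ is invariant.
\qed

In particular, a type which is closed with respect to suspension in the sense
of \cite{MPW1} becomes, after enough suspensions, a union of stable types. From
now on $\Sigma$ is stable.

\s

For a smooth point $f\in S$, let $N_f=\cJ_n/T_fS$ be the normal space. For
$A\subset\m^2$, we write $N_f/A$ for the quotient by the image of $A$. After a
change of variables, a general $f\in S$ has the form
$$
f=f_0(x_1,\ldots,x_r)+x_{r+1}^2+\cdots+x_n^2\,,
$$
where $f_0$ has order $m\ge3$. (If $f_0=0$, we put $m=k+2$.) We call $r$ and
$m$ the {\it corank} and the {\it multiplicity} of $\Sigma$. If $r=0$, then
$d=0$ and $\cT^\Sigma=\Q_\emptyset=1$.

The space $T_fS$ contains $x_i\m$ for $i>r$. Hence $S$ is transverse at $f$ to
$\cJ_r+\sum_{i>r}x_i^2$. The intersection is a subset $S_0\subset\cJ_r$, smooth
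of codimension $d$ at $f_0$, and its points near $f_0$ have order $m$. Let
$T\subset\m_r^2$ be the preimage of $T_{f_0}S_0$. Setting
$x_{r+1}=\cdots=x_n=0$, we get
\begin{equation}\label{normal}
N_f=\m_r^2/T\,,\qquad
\m_r\Jac(f_0)+\m_r^{k+2}\ \subset\ T\ \subset\ \m_r^m\,.
\end{equation}
Note that $T$ need not be an ideal.

\begin{definition}
Let $S^{(s)}\subset\cJ_{n-s}$ be the closure of the set of restrictions of the
elements of $S$ to $x_1=\cdots=x_s=0$, and let $d_s$ be its codimension. We put
$$
\lambda=\lambda(\Sigma)=(d_0-d_1,\ d_1-d_2,\ \ldots)\,.
$$
For $d\ge1$, the {\it hyperplane section} $\Sigma'$ is the type defined by
$S^{(1)}$.
\end{definition}

By generic smoothness, the normal space of $S^{(s)}$ at the restriction of a
general $f$ is $N_f/(x_1,\ldots,x_s)\m$. As $S$ is invariant, it follows that
\begin{equation}\label{ds}
d_s=\dim N_f/(u_1,\ldots,u_s)\m
\end{equation}
for general $f\in S$ and $u_i\in\m$. In particular $d_1<d$, so $\Sigma'$ is
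stable. From (\ref{normal}) we get $d_r=0$. We also get $d_{r-1}=m-2$, because
on a general smooth curve with parameter $t$ the space $T$ restricts to
$(t^m)$. So $\lambda$ has $r$ nonzero terms, the last of them is $m-2$, and
$\Sigma'$ has corank $r-1$.

\section{Schubert cells and products of functions}\label{cells}

For a strict partition $J$ with $J_1\le n$, let $\Omega^J\subset LG(V)$ be the
Schubert variety of {\it dimension} $|J|$ which is dual to $\Q_J(R^*)$, see
\cite{P} and \cite[Section 3]{MPW1}. Thus
$$
\alpha_I(\Sigma)=[\Sigma]\cdot[\Omega^I]\,.
$$
The complement of the open cell in $\Omega^J$ is the union of the $\Omega^I$
with $I\subsetneq J$.

Given a sequence $u=(u_1,u_2,\ldots)$ in $\m$, we set
$$
E_J(u)={\rm span}\,\{u_iu_j\ :\ i\le j<i+J_i\}\,.
$$
The pairs $(i,j)$ appearing here are the boxes of the shifted diagram of $J$.

\begin{lemma}\label{tangent}
Let $f\in\cJ_n$. Consider the $\Aut(V)$-translates of the open cell of
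$\Omega^J$ which pass through $f$. Their tangent spaces at $f$ are exactly the
spaces $E_J(u)\subset\cJ_n$, where $u$ is a system of coordinates.
\end{lemma}
\proof
Choose a symplectic basis $v_{\pm1},\ldots,v_{\pm n}$ of $V$. The products
$v_av_b$ with $a+b\ge0$ span a Borel subalgebra of
${\mathfrak{sp}}(V)=\Sym^2V$. The cell is the orbit, under the corresponding
Borel group, of the space $L$ spanned by the $v_{-a}$ for the parts $a$ of $J$
and the $v_a$ for the other $a\in\{1,\ldots,n\}$. The remaining basis vectors
give a basis of $V/L=L^*$. Number them $u_1,\ldots,u_n$ in decreasing order of
their indices. For $i\le j$, the indices of $u_i$ and $u_j$ have nonnegative
sum exactly when $j<i+J_i$. So the tangent space to the cell at $L$ is
$E_J(u)\subset\Sym^2L^*$.

We move $L$ to $W^*$, which is the point $0\in\cJ_n$. A tangent vector to $\cL$
at this point is the restriction of a Hamiltonian to $W^*$. Hence the
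stabilizer acts on the tangent space $\cJ_n$ by changes of variables, and
cotangent lifts give all of them. This proves the lemma for $f=0$. Finally, the
symplectomorphism $(q,x)\mapsto(q+\nabla f(x),x)$ acts on $\cJ_n$ as the
translation by $f$.
\qed

We say that $J$ {\it spans} $\Sigma$ if $E_J(u)\to N_f$ is surjective for
general $f$ and $u$. Surjectivity is an open condition, so it is enough to have
it for one smooth point $f\in S$ and one $u$.

\begin{proposition}\label{span}
A strict partition $J$ with $J_1\le n$ spans $\Sigma$ if and only if it
contains a strict partition $I$ of $d$ with $\alpha_I(\Sigma)>0$.
\end{proposition}
\proof
We show that each condition holds exactly when $\gamma\Omega^J$ meets $\Sigma$
for general $\gamma\in\Aut(V)$. By Kleiman's theorem \cite{Kl}, this
intersection is empty or of pure dimension $|J|-d$. Moreover, its general
points lie in the open cell and in the smooth part of $S$, and it is transverse
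there. If it is nonempty, then $J$ spans by Lemma \ref{tangent}. Conversely, if
$J$ spans, then some translate of the cell meets $S$ transversally at a smooth
point. All nearby translates then meet $S$.

If $|J|=d$, then $\alpha_J$ is the number of points of the intersection. If
$|J|>d$ and the intersection is nonempty, then it is a projective variety of
positive dimension, so it does not lie in the affine cell. Hence the general
translate of some smaller $\Omega^I$ meets $\Sigma$, and we continue by
induction. The converse is clear from $\Omega^I\subset\Omega^J$.
\qed

Put $I^-=(I_2,I_3,\ldots)$. Modulo $u_1\m$, the space $E_I(u)$ becomes
$E_{I^-}(u_2,u_3,\ldots)$. Therefore, for general $f$ and $u$,
\begin{equation}\label{minus}
I^-\hbox{ spans }\Sigma'\ \Longleftrightarrow\
E_I(u)\to N_f/u_1\m\ \hbox{ is surjective}.
\end{equation}

\section{The support of a Thom polynomial}\label{supp}

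Let $\Sigma$ be a stable type of codimension $d\ge1$, corank $r$ and
multiplicity $m$, and let $I$ be a strict partition of $d$. The dominance
relation $I\le\lambda$ means that
$$
I_{s+1}+I_{s+2}+\cdots\ \ge\ d_s\qquad\hbox{for all }s\,.
$$

\begin{theorem}\label{lead}
The sequence $\lambda$ is a strict partition, and $\alpha_\lambda(\Sigma)>0$.
If $\alpha_I(\Sigma)>0$, then $I\le\lambda$.
\end{theorem}
\proof
If $I$ spans, then the rows of $I$ after the first $s$ span
$N_f/(u_1,\ldots,u_s)\m$. By (\ref{ds}), this gives $I\le\lambda$.

Let $u$ be general. The image of $u_1\m$ in $N_f$ has dimension $\lambda_1$.
Since squares span $\m^2$, the products $u_1^2$ and $u_1u_2$ are nonzero in
$N_f$. Hence $u_1^2,u_1u_2,\ldots,u_1u_{\lambda_1}$ form a basis of this image.
The image of $u_2\m$ also has dimension $\lambda_1$, and both images contain
$u_1u_2$. So $\lambda_2<\lambda_1$. By induction on $r$, the sequence
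$\lambda^-=\lambda(\Sigma')$ is a strict partition which spans $\Sigma'$. By
(\ref{minus}), $\lambda$ spans $\Sigma$.
\qed

We come to the main theorem. Throughout, $K=10^{12}$. By $X_9$ we mean the
closure of the set of all jets of corank $2$ and multiplicity $4$; it has
codimension $7$.

\begin{theorem}\label{main}
If $\alpha_I(\Sigma)>0$, then $(I_2,I_3,\ldots)$ contains a strict partition
$J$ with $\alpha_J(\Sigma')>0$. The converse holds in each of the following
cases:

{\rm (a)} $d\ge K^r$;

{\rm (b)} $r\le2$, unless $\Sigma=X_9$ and $I=(4,2,1)$.
\end{theorem}

Part (b) gives a complete answer in low corank.

\begin{corollary}\label{corlow}
If $r=1$, then all the $\alpha_I(\Sigma)$ are positive. If $r=2$, then
$$
\alpha_I(\Sigma)>0\ \Longleftrightarrow\ I_1\le d-m+2\,,
$$
with the single exception $\alpha_{421}(X_9)=0$.
\end{corollary}

Iterating the argument for part (a), we shall obtain:

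\begin{corollary}\label{corhigh}
{\rm (i)} If $I\le\lambda$ and $I_{s+1}+I_{s+2}+\cdots\ge K^{r-s}$ for
$0\le s<r$, then $\alpha_I(\Sigma)>0$.

{\rm (ii)} If $m\ge2Kr$, then $\alpha_I(\Sigma)>0$ if and only if
$I\le\lambda$.

{\rm (iii)} The conclusion of {\rm (ii)} holds for $m\ge5K\log(2r+2)$ when $S$
is the closure of the right or contact orbit of a function $f$ with
$\m^{k+2}\subset\m\Jac(f)$.

{\rm (iv)} If $d\ge K^r$ and $I_r+I_{r+1}+\cdots\ge9d^{1-1/r}$, then
$\alpha_I(\Sigma)>0$.
\end{corollary}

The first assertion of Theorem \ref{main} follows from Proposition \ref{span}
and (\ref{minus}). For the converse we pass, by (\ref{normal}), to $r$
variables, and write $\cO=\cO_r$, $\m=\m_r$. Let $T\subset\m^2$ be {\it any}
linear subspace containing a power of $\m$, and put
$$
N=\m^2/T\,,\qquad d=\dim N\,.
$$
We compute modulo a power of $\m$ so high that it affects neither $T$ nor the
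ideals of bounded colength used below. In this way $\m$ becomes a
finite-dimensional affine space.

\begin{definition}
Let $|I|=d$. The pair $(T,I)$ is {\it defective} if
$u_1\m\not\subset E_I(u)+T$ for general $u$.
\end{definition}

Suppose that $I^-$ spans $\Sigma'$. By (\ref{minus}), we then have
$\alpha_I(\Sigma)>0$ unless $(T,I)$ is defective for general $f\in S$. So our
task is to exclude defective pairs.

For $y=(y_1,\ldots,y_t)\in\m^{\oplus t}$, put
$$
g(y)=\dim N/(y_1,\ldots,y_t)\m\,.
$$
This is an upper semicontinuous function of $(T,y)$. Let $\ell$ be the number
of parts of $I$. Given $P\subset\{1,\ldots,\ell\}$ and $j\le\ell$, we set
$$
P_j=P\cap\{1,\ldots,j\}\,,\qquad C_j=\{1,\ldots,j\}\setminus P\,,\qquad
t_j=|P_j|\,,\qquad c_j=|C_j|\,,
$$
$$
\sigma_j=\sum_{i\in C_j}I_i\,,\qquad
\delta_j=|\{(i,p)\in C_j\times P_j: i<p\}|\ \le\ t_jc_j\,.
$$

\begin{lemma}\label{count}
Let $(T,I)$ be defective. Then there exist a nonempty set
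$P\subset\{2,\ldots,\ell\}$, integers $g_1\ge\cdots\ge g_\ell$, and irreducible
closed sets $Z_j\subset\m^{\oplus t_j}$ of codimension $z_j\le\delta_j$, with
the following properties. A general $y\in Z_j$ has $g(y)=g_j$ and generates an
ideal of colength greater than $2c_j$, and
\begin{equation}\label{star}
\sigma_j+z_j<g_j+2\delta_j\qquad(1\le j\le\ell)\,.
\end{equation}
\end{lemma}
\proof
For $\phi\in N^*$, let $\rad\phi=\{v\in\m:\phi(v\m)=0\}$. This is an ideal, and
it is the kernel of the symmetric form $\phi(vw)$ on $\m$. Let
$U=\m^{\oplus I_1}$. Consider the pairs $(u,[\phi])\in U\times{\mathbb P}(N^*)$
such that $\phi$ vanishes on $E_I(u)$ and $u_1\notin\rad\phi$. By assumption,
there is an irreducible locally closed set $X$ of such pairs which is
quasi-finite and dominant over $U$.

For a point of $X$, let $P$ be the set of $p\le\ell$ for which $u_p$ is a
linear combination of $u_1,\ldots,u_{p-1}$ modulo $\rad\phi$. Then $1\notin P$.
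For $p\in P$ there are unique scalars $a_{pi}$ with
$$
y_p:=u_p-\sum_{i\in C_p}a_{pi}u_i\ \in\ \rad\phi\,.
$$
Shrinking $X$, we may assume that $P$ and the numbers $g_j=g((y_p)_{p\in P_j})$
are constant, and that the $a_{pi}$ are regular functions. The $u_i$ with
$i\in C_j$ span an isotropic subspace of dimension $c_j$ in $\m/\rad\phi$.
Hence $\rad\phi$ has colength greater than $2c_j$ in $\cO$.

Fix $j$. Let $X'$ be a component of a nonempty fiber of the $\delta_j$
functions $a_{pi}$ with $p\le j$. Then
\begin{equation}\label{lower}
\dim X'\ge\dim U-\delta_j\,.
\end{equation}
On $X'$, the elements $y_p$ ($p\in P_j$) and $u_i$ ($i\notin P_j$) are obtained
from $u$ by a fixed linear automorphism of $U$. Let $Z_j$ be the closure of the
image of $X'$ under $(y_p)_{p\in P_j}$. Since $X'\to U$ is quasi-finite,
(\ref{lower}) gives $z_j\le\delta_j$.

Now we bound $\dim X'$ from above. Once the $y_p$ are chosen, $[\phi]$ lies in
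a projective space of dimension $g_j-1$. Once $[\phi]$ is chosen too, the
remaining $u_i$ satisfy $\phi(u_iu_{i'})=0$ for all the boxes $(i,i')$ with
$i\in C_j$ and $i'\notin P_j$. There are $\sigma_j-\delta_j$ such boxes.

These equations have independent differentials at the points of $X'$. Indeed, a
dependence is a symmetric matrix $(b_{ii'})$, supported on these boxes and
their transposes, with $\sum_ib_{ii'}u_i\in\rad\phi$ for each $i'$. The $u_i$
with $i\in C_j$ are independent modulo $\rad\phi$. Taking first
$i'\notin C_j$, and then $i'\in C_j$, we see that the matrix is zero. Thus
$$
\dim X'\le\dim U-z_j+(g_j-1)-(\sigma_j-\delta_j)\,.
$$
Together with (\ref{lower}), this is (\ref{star}). If $P$ were empty, then
(\ref{star}) for $j=\ell$ would read $d<d$.
\qed

\section{Singularities of large codimension}\label{high}

To contradict (\ref{star}), we need upper bounds for $g$ on subsets of small
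codimension. We get them by degenerating $T$ to a monomial ideal.

The changes of variables whose linear part sends each $x_i$ into the span of
$x_i,x_{i+1},\ldots$ form a connected solvable group. By Borel's fixed point
theorem, the orbit closure of any subspace of $\m$ in the Grassmannian contains
a fixed point. A fixed subspace is spanned by monomials. It is stable under the
derivations $x_j\sum_ix_i\partial_i$, so it is an ideal. It is also stable
under $x_j\partial_i$ for $j>i$. We call such ideals {\it Borel-fixed}.

Let $D$ be the set of monomials outside a Borel-fixed ideal. It is closed under
taking divisors, and under replacing a variable by one of smaller index. Let
$D_s\subset D$ consist of the monomials which do not involve $x_1,\ldots,x_s$.

\begin{lemma}\label{green}
Let $\Lambda>1$. For a Borel-fixed ideal of finite colength in $\cO_a$, we have
$$
|D_s|\le\Lambda^{-s}\bigl(|D|+(3\Lambda)^a\bigr)\qquad(1\le s\le a)\,.
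$$
Every proper ideal of colength at most $w$ in $\cO_a$ is generated by at most
$(w+300^a)/99$ elements.
\end{lemma}
\proof
We first show that
\begin{equation}\label{onestep}
|D_1|\le|D|/\Lambda+(3\Lambda)^{a-1}\,.
\end{equation}
This is clear for $a=1$, so let $b=a-1\ge1$. Let $A$ be a set of monomials of
degree $e\ge1$ in $b$ variables, and $\partial A$ the set of their divisors of
degree $e-1$. Count the pairs $(v,v/x_i)$, $v\in A$, with weight
$\deg_{x_i}v$. We get $e|A|\le(e-1+b)|\partial A|$, with equality for the set
of all monomials. So passing to divisors does not decrease the proportion of a
set among the monomials of its degree.

Suppose that $D_1$ contains the proportion $\beta$ of the monomials of degree
$e$ in $x_2,\ldots,x_a$. Their divisors of degree $e-i$, multiplied by $x_1^i$,
lie in $D$. Hence $D$ contains at least the proportion $\beta$ of all the
monomials of degree $e$. It follows that, in degree $e$, at most the fraction
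$b/(e+b)$ of $D$ lies in $D_1$. This fraction is at most $1/\Lambda$ unless
$e+b<\Lambda b$. As $\binom{e+b}{b}\le(3(e+b)/b)^b$, the remaining degrees
together contribute at most $(3\Lambda)^b$ monomials. This proves
(\ref{onestep}).

Applied to $D_{s-1}$, it gives $|D_s|\le|D_{s-1}|/\Lambda+(3\Lambda)^{a-s}$.
Thus $\Lambda^s|D_s|\le|D|+(3\Lambda)^a\sum_{i\ge1}3^{-i}$, and the first
assertion follows.

The number of generators of an ideal cannot drop under degeneration, so for the
second assertion we may assume that the ideal is Borel-fixed. A minimal
generator whose first variable is $x_s$ has the form $x_s^iv$ with $v\in D_s$,
and it is determined by $v$. So there are at most $\sum_{s=1}^a|D_s|$
generators. Now take $\Lambda=100$.
\qed

Put $j_0=300^r$. The idea of the next lemma is to use several tuples from the
given subset at once. Together they generate a large ideal, so each of them
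must account for a definite part of $N$.

\begin{lemma}\label{expand}
Let $d\ge K^r$ and $1\le t<j\le d$. Suppose that the set
$Z=\{y\in\m^{\oplus t}:g(y)\ge g_0\}$ is nonempty of codimension at most
$t(j-1)$. Put $b=\lceil j/(12t)\rceil$. Then
$$
b\,(d-g_0)\ \ge\
\begin{cases}
d-3j&\hbox{if }j\ge j_0\,,\\
d-d/(2j)&\hbox{if }j<j_0\,.
\end{cases}
$$
\end{lemma}
\proof
The set $Z$ is a closed cone, so its dimension is upper semicontinuous in $T$.
We may therefore assume that $T$ is a Borel-fixed ideal. Then $|D|=d+r+1$.

If $j<300$, put $a=1$. Otherwise, let $a\le r$ be maximal with $300^a\le j$. In
the second case, Lemma \ref{green} shows that an ideal $\fc\subset\cO_a$ of
colength at most $2j$ has at most $j/33$ generators. The tangent space to the
Hilbert scheme at $\fc$ is ${\rm Hom}(\fc,\cO_a/\fc)$. Hence the ideals of
colength $2j$ form a variety of dimension at most $2j^2/33$. In the first case
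there is just one such ideal, and all ideals are principal.

For $y\in\m^{\oplus bt}$, let $\bar y$ be obtained by setting
$x_{a+1}=\cdots=x_r=0$, and let $\fc\subset\cO_a$ be the ideal generated by
$\bar y$. An ideal of colength at least $2j$ lies in one of colength exactly
$2j$. So the $y$ for which $\fc$ has colength at least $2j$ form a set of
codimension at least
$$
bt(2j-1)-2j^2/33\ >\ bt(j-1)\,,
$$
where we used $bt\ge j/12$. This set cannot contain $Z^b$. Choose $y\in Z^b$
outside it. Then $\fc\m_a$ has colength at most $3j$ in $\cO_a$.

Since $T$ is monomial, $g(y)$ does not change when we rescale
$x_{a+1},\ldots,x_r$. Hence $g(y)\le g(\bar y)$. The $\cO_a$-module $\cO/T$ is
generated by $D_a$, so $g(\bar y)\le3j|D_a|$. On the other hand, each of the
$b$ tuples forming $y$, multiplied by $\m$, spans a subspace of $N$ of
dimension at most $d-g_0$. Thus
$$
b\,(d-g_0)\ \ge\ d-g(y)\ \ge\ d-3j|D_a|\,.
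$$
If $j\ge j_0$, then $a=r$ and $|D_a|=1$. If $j<j_0$, then
$j<300^{a+1}\le300^{2a}$. Lemma \ref{green} with $\Lambda=K/3$ gives
$|D_a|\le3d\,(3/K)^a$, whence
$$
6j^2|D_a|\le18\,d\,(3\cdot300^4/K)^a<d\,.
$$
This is the required bound.
\qed

\begin{proposition}\label{large}
If $d\ge K^r$, then no pair $(T,I)$ is defective.
\end{proposition}
\proof
Suppose that $(T,I)$ is defective, and take the data of Lemma \ref{count}.
Since $1\notin P$, we have $t_j<j$. Also $z_j\le t_j(j-1)$, so Lemma
\ref{expand} applies with $t=t_j$ and $g_0=g_j$ whenever $t_j\ge1$. By
(\ref{star}),
\begin{equation}\label{star2}
\sigma_j<g_j+2t_jc_j\,.
\end{equation}
We have $d\ge j_0^4$. As the parts of $I$ are distinct,
$$
\ell^2\le2d\,,\qquad\sigma_j\ge c_j^2/2\,,\qquad
\sigma_j\ge I_1\ge\sqrt d\ge j_0^2\,.
$$

We claim that
\begin{equation}\label{sparse}
t_j<j/12\qquad\hbox{for }j_0\le j\le\ell\,.
\end{equation}
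Otherwise, take the least $j$ violating this. Lemma \ref{expand} applies with
$b=1$, so $g_j\le3j$. If $j=j_0$, then (\ref{star2}) gives
$j_0^2<3j_0+j_0^2/2$, which is false. If $j>j_0$, then $t_j<j/12+1\le j/10$ by
minimality. Hence
$$
\sigma_j-2t_jc_j\ \ge\ \tfrac12c_j(j-5t_j)\ \ge\ \tfrac9{40}j^2\ >\ 3j\,,
$$
contrary to (\ref{star2}). This proves (\ref{sparse}).

Let $\tau>0$ be the maximum of $t_i/i$ for $i\le\ell$, attained at $i=j$.
Summation by parts gives
$$
\sum_{p\in P}I_p=\sum_it_i(I_i-I_{i+1})\le\tau d\,,
\qquad\hbox{so}\qquad\sigma_\ell\ge(1-\tau)d\,.
$$

Suppose first that $\tau\le1/12$. Then $j\ge12$, so the right-hand side in
Lemma \ref{expand} is at least $5d/6$. Moreover $b\le1/(6\tau)$. Thus
$d-g_\ell\ge d-g_j\ge5\tau d$. But (\ref{star2}) gives
$$
(1-\tau)d<g_\ell+2\tau\ell^2\le g_\ell+4\tau d\,,
$$
a contradiction.

Suppose now that $\tau>1/12$. Then $j<j_0$ by (\ref{sparse}), and $b=1$. So
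$g_\ell\le g_j\le d/(2j)$, while $\sigma_\ell\ge(1-\tau)d\ge d/j$. Hence
(\ref{star2}) gives $\sigma_\ell<4t_\ell c_\ell$. If $\ell<j_0$, this
contradicts $\sigma_\ell\ge j_0^2>\ell^2$. If $\ell\ge j_0$, then
$c_\ell>11t_\ell$ by (\ref{sparse}), and it contradicts
$\sigma_\ell\ge c_\ell^2/2$.
\qed

Part (a) of Theorem \ref{main} is now proved.

\s

\noindent{\it Proof of Corollary \ref{corhigh}.}
(i) Let $0\le s<r$, and let $u$ be general. The space $N/(u_1,\ldots,u_s)\m$
has the form $\m_{r-s}^2/T_s$, and its dimension is $d_s$. The partition
$J=(I_{s+1},I_{s+2},\ldots)$ satisfies $|J|\ge\max(d_s,K^{r-s})$. Apply
Proposition \ref{large} to $J$ and to a subspace of $T_s$ having codimension
$|J|$ in $\m_{r-s}^2$. We get
$$
u_{s+1}\m\subset E_I(u)+T+(u_1,\ldots,u_s)\m\,.
$$
Since $(u_1,\ldots,u_r)\m=\m^2$, the partition $I$ spans $\Sigma$.

(ii) By (i) and Theorem \ref{lead}, it suffices to show that $d_s\ge K^a$ for
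$a=r-s\ge1$. By (\ref{normal}),
$$
d_s+a+1\ \ge\ \binom{m-1+a}{a}\ \ge\ (m/a)^a\ \ge\ (2K)^a\,,
$$
which is enough.

(iii) Here $T\subset(f_0)+\Jac(f_0)$. So $T_s$ lies in an ideal of $\cO_a$
generated by $r+1$ elements of order at least $m-1$. Counting modulo
$\m_a^{i+1}$, we get
$$
d_s+a+1\ \ge\ \binom{i+a}{a}-(r+1)\binom{i-m+1+a}{a}
$$
for all $i\ge0$, the last term being absent for $i<m-1$. Multiply by
$(1-\theta)\theta^i$, where $\theta=1-1/(4K)$, and sum over $i$. This gives
$$
d_s+a+1\ \ge\ \bigl(1-(r+1)\theta^{m-1}\bigr)(4K)^a\ \ge\ \tfrac12(4K)^a\,,
$$
and again $d_s\ge K^a$.

(iv) Degenerating $T$ to a Borel-fixed ideal, we get $d_1\le|D_1|$. Lemma
\ref{green} with $\Lambda=d^{1/r}/3$ gives $d_1\le9d^{1-1/r}$. Since also
$K^{r-1}\le d^{1-1/r}$, the hypotheses of (i) hold.
\qed

\section{Singularities of corank at most two}\label{low}

For $r=1$ there are no defective pairs. Indeed, apply Lemma \ref{count} with
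$j=p=\min P$. A general element of $Z_p$ has order at most $z_p+1$, so
$g_p\le z_p$. Then (\ref{star}) gives $I_1+\cdots+I_{p-1}<2(p-1)$. This is
impossible, as $I_i\ge2$ for $i<p$.

Let now $r=2$. We shall use Brian\c con's theorem \cite{Br}: the ideals of
colength $\iota$ in $\cO_2$ form an irreducible variety of dimension $\iota-1$,
and its general member is the sum of $\m^\iota$ and the ideal of a smooth
curve. It has two consequences.
\begin{itemize}
\item[(B1)] The pairs in $\m\oplus\m$ generating an ideal of colength at least
$\iota$ form an irreducible closed set, of codimension at least
$2(\iota-1)-(\iota-1)=\iota-1$.
\item[(B2)] For $\iota\ge3$, those among them which lie in $\m^2\oplus\m^2$
have codimension at least $\iota$ in $\m\oplus\m$.
\end{itemize}
Note also that if $(y,y')$ has finite colength $\iota$, then
\begin{equation}\label{ci}
g(y,y')\le\dim\m^2/(y,y')\m=\iota-1\,.
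\end{equation}

\begin{proposition}\label{two}
Let $r=2$, and let $(T,I)$ be defective. Then one of the following holds:

{\rm (1)} $I=(2,1)$ or $I=(3,2,1)$;

{\rm (2)} $I=(4,2,1)$ and $T=\m^4$;

{\rm (3)} $I=(4,3,2,1)$ and $T=\fb^2$, where $\fb=(x_2^2,x_1x_2,x_1^3)$ in
suitable linear coordinates.
\end{proposition}
\proof
Take the data of Lemma \ref{count}. We first show that $|P|=1$. Otherwise, let
$p<j$ be the two least elements of $P$, and let $\iota$ be the colength of a
general pair in $Z_j$. By (\ref{ci}) and (B1), $g_j\le\iota-1\le z_j$. So
(\ref{star}) gives
$$
\sum_{i<p}(I_i-4)+\sum_{p<i<j}(I_i-2)=\sigma_j-2\delta_j\le g_j-z_j-1\le-1\,.
$$
The second sum is nonnegative, and the parts in the first sum are distinct and
at least $3$. Hence $g_j=\iota-1=z_j$, and either $p=2$, $I=(3,2,1)$, or $p=3$,
$I=(4,3,2,1)$. It follows that $Z_j$ is the whole set in (B1), and that
$T\subset\fc\m$ for a general ideal $\fc$ of colength $\iota$. Restricting to a
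general smooth curve, we get $T\subset\m^{\iota+1}$. But $\iota>2c_j=2p-2$.
Thus $d\ge7$ for $p=2$, and $d\ge18$ for $p=3$. Both contradict $d=|I|$.

So $P=\{p\}$. Put $Z=Z_\ell\subset\m$, $z=z_\ell\le p-1$ and $h=d-g_\ell$. Thus
$h$ is the dimension of the image of $y\m$ in $N$, for general $y\in Z$. By
(\ref{star}) and the strictness of $I$,
\begin{equation}\label{hz}
h+z\le I_p+2p-3\,,\qquad d\ge pI_p+\binom p2\,.
\end{equation}
Let $y,y',y''$ be general elements of $Z$. Let $\iota$ be the colength of
$(y,y')$, which is finite by (B1). We distinguish three cases.

\s

{\it Case 1: $Z\not\subset\m^2$.} The curve $y=0$ is smooth, and the functions
of order at least $\iota$ on it have codimension $\iota-1$ in $\m$. Hence
$\iota-1\le z$. Let $\Phi,\Phi',\Phi''\subset N^*$ be the annihilators of $y\m$,
$y'\m$, $y''\m$. Each has dimension $d-h$, and $\dim(\Phi\cap\Phi')\le\iota-1$
by (\ref{ci}). The space $(\Phi+\Phi')\cap\Phi''$ annihilates $yy'\cO+y''\m$.
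Since $yy'$ has order $2\iota$ on the curve $y''=0$, this space has dimension
at most $2\iota-2$. Therefore
$$
d\ge\dim(\Phi+\Phi'+\Phi'')\ge3(d-h)-3z\,.
$$
With (\ref{hz}), this gives $(2p-3)(I_p-1)+(p-2)(p-3)\le0$. So $I_p=1$,
$p\in\{2,3\}$, and equality holds in (\ref{hz}). We are in situation (1).

\s

In the remaining cases $Z\subset\m^2$, so $z\ge2$ and $p\ge3$. Put
$\varepsilon=0$ if $yy'\in T$, and $\varepsilon=1$ otherwise. Both $y\m$ and
$y'\m$ contain $yy'$, so (\ref{ci}) gives $d\le2h-\varepsilon+\iota-1$.
Combining this with (\ref{hz}), we get
\begin{equation}\label{eps}
(p-2)(I_p-1)+\tfrac12(p-3)(p-4)\ \le\ \iota-2z+1-\varepsilon\,.
\end{equation}
If equality holds here, then it holds in both parts of (\ref{hz}).

\s

{\it Case 2: $Z=\m^2$.} Here $z=2$ and $\iota=4$. If $\varepsilon=0$, then
$\m^4\subset T$, so $d\le7$. As $I$ has at least three parts, (1) or (2) holds.

If $\varepsilon=1$, then (\ref{eps}) leaves $I=(3,2,1)$, or $I=(4,3,2,1)$ with
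$h=4$. To exclude the latter, degenerate $T$ to a Borel-fixed ideal; this does
not increase $h$. The $13$ monomials of $D$ fall into rows according to the
exponent of $x_2$, and these rows have distinct lengths. So there are at most
four rows, and if there are four, then the last has length one. Hence at least
six elements of $D$ are divisible by $x_1^2$, and at least five lie in
$x_1^2\m$. Thus $h\ge5$, a contradiction.

\s

{\it Case 3: $Z\subsetneq\m^2$.} Here $z\ge3$ and $p\ge4$. By (B2),
$\iota\le2z$. Suppose that $\iota=2z$. Then $Z\times Z$ is a component of the
set in (B2). It is therefore invariant under changes of variables, and under
$GL_2$ acting on pairs. So $Z$ is an invariant linear subspace, that is,
$Z=\m^a$ for some $a$. Then $a^2=\iota=2z=a^2+a-2$ gives $a=2$, which is
excluded.

Thus $\iota\le2z-1$. Now (\ref{eps}) forces $p=4$, $I=(4,3,2,1)$, $z=3$,
$\iota=5$ and $\varepsilon=0$. So $Z$ is an irreducible hypersurface in $\m^2$.
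Since $\iota>4$, the quadratic parts of any two elements of $Z$ have a common
factor. Hence $Z$ consists of the elements whose quadratic part is divisible by
a fixed linear form; in other words, $Z=\fb$. As $\varepsilon=0$, the space $T$
contains
$$
\fb^2=(x_2^4,\ x_1x_2^3,\ x_1^2x_2^2,\ x_1^4x_2,\ x_1^6)\,.
$$
Both spaces have codimension $10$ in $\m^2$, so (3) holds.
\qed

We can now finish the proof of Theorem \ref{main}. Let $r=2$, and suppose that
$I^-$ spans $\Sigma'$ but $\alpha_I(\Sigma)=0$. Then Proposition \ref{two}
applies to the space $T$ of (\ref{normal}) for general $f\in S$.

If $I=(2,1)$, then $I=\lambda$, contrary to Theorem \ref{lead}.

Let $I=(3,2,1)$. Pulling $S$ back to jets of higher order does not change $N$.
By Arnold's classification \cite{AGV}, the non-simple critical points of corank
two have codimension $7$. So $\Sigma$ is $D_7$ or $E_7$, and $T=\m\Jac(f_0)$.
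In both cases $E_I(u)$ spans $N$ for the following $u$, which is a
contradiction.
$$
\begin{array}{llll}
&f_0&\hbox{basis of }N&u\\[2pt]
D_7\ &x_1x_2^2+x_1^6\ &x_1^2,\ x_1x_2,\ x_2^2,\ x_1^3,\ x_1^4,\ x_1^5
&(x_1,\ x_2+x_1^3,\ x_1^2)\\[2pt]
E_7&x_2^3+x_1^3x_2&x_1^2,\ x_1x_2,\ x_2^2,\ x_1^3,\ x_1^2x_2,\ x_1^4\ \
&(x_1,\ x_2,\ x_1^2)
\end{array}
$$

In situation (3), (\ref{normal}) gives $k\ge4$ and $\m\Jac(f_0)\subset\fb^2$.
Applying $x_1\partial_1$ and $x_2\partial_2$, we see that $f_0\in\fb^2$.
Applying $x_1\partial_2$, we see that $f_0$ involves neither $x_1^2x_2^2$ nor
$x_1^4x_2$. So $f_0$ lies in a subspace of codimension at least $12$ in $\cJ_2$
determined by $\fb$. As $\fb$ depends on one parameter, $S_0$ has codimension
at least $11$ near $f_0$. This contradicts $d=10$.

In situation (2) we have $m=4$ and $d=7$, so $\Sigma=X_9$. Theorem \ref{main}
is proved.

\s

Corollary \ref{corlow} follows. If $r=1$, then $\cT^{\Sigma'}=1$. If $r=2$,
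then $\Sigma'$ has corank one and codimension $m-2$, so the condition of the
theorem reads $|I^-|\ge m-2$. Finally, for $X_9$ we have $T=\m^4$. Some
nontrivial linear combination $v$ of $u_1,u_2,u_3$ lies in $\m^2$, and then
$v^2\in T$. So the seven products spanning $E_{421}(u)$ are dependent in $N$,
and $\alpha_{421}(X_9)=0$.

\section{Examples}\label{examples}

\begin{example}\rm
The Thom polynomial of $A_\mu$ involves every strict partition of $\mu-1$.
Those of $D_\mu$ and $E_\mu$ involve every strict partition of $\mu-1$ other
than $(\mu-1)$. For $\mu\le7$ this can be checked in the tables of \cite{MPW1}.
For instance,
$$
\cT^{E_7}=24\Q_{51}+60\Q_{42}+9\Q_{321}\,.
$$
\end{example}

\begin{example}\rm
The $m$-fold points of plane curves form a type with
$\lambda=(\binom m2-1,\,m-2)$. For $m\ne4$, a strict partition $I$ of
$|\lambda|$ occurs if and only if $I_1<\binom m2$. The case $m=4$ is $X_9$,
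whose Thom polynomial is among those listed in \cite{MPW2}.
\end{example}

\begin{example}\rm
Let $r=3$ and $d\ge K^3$. Then the support is $\{I\le\lambda\}$, except that
$(d-7,4,2,1)$ is missing when $\lambda=(d-7,5,2)$.

Indeed, let $I\le\lambda$. Since $d_1\ge2d_2+1$, we can remove boxes from $I^-$
until we reach a strict partition $J$ of $d_1$ with $|J^-|\ge d_2$. By Theorem
\ref{main} and Corollary \ref{corlow}, $\alpha_I>0$ unless $\Sigma'=X_9$ and
$J=(4,2,1)$. A strict partition properly containing $(4,2,1)$ contains $(5,2)$
or $(4,3)$, so only $I^-=(4,2,1)$ fails.
\end{example}

\begin{example}\label{cones}\rm
We show that the hypotheses of Theorem \ref{main}(a) and Corollary
\ref{corhigh}(ii) have the right order of growth. Let $m\ge3$, $r=3m$ and
$k=m-1$, and take $n$ large. Let $S$ be the closure of the set of jets
equivalent to
$$
F(x_2,\ldots,x_r)+x_{r+1}^2+\cdots+x_n^2\,,
$$
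where $F$ is a form of degree $m$. This type has corank $r$ and multiplicity
$m$. For general $F$, generic smoothness gives, in $r$ variables,
$$
T=\m^{m+1}+\Sym^m\langle x_2,\ldots,x_r\rangle
+x_1\langle\partial_2F,\ldots,\partial_rF\rangle\,.
$$
Put $w=\dim\m/\m^m=\binom{m+r-1}r-1$. The image of $x_1\m$ in $N$ has dimension
at least $w-r+1$, so $\lambda_1\ge w-r+1$. Since $\lambda$ is strict with $r$
parts, $\lambda_2\ge r-1$. Define $I$ by
$$
I_1+I_2=\lambda_1+\lambda_2\,,\qquad I_1-I_2\in\{1,2\}\,,\qquad
I_s=\lambda_s\quad(s\ge3)\,.
$$
Then $I\le\lambda$, the partition $I^-$ contains $\lambda(\Sigma')$, and
$I_2+1\ge w/2$.

Suppose that $\alpha_I>0$, and let $u$ be general. Then the products spanning
$E_I(u)$ form a basis of $N$. So for every nonzero combination $v$ of $u_1$ and
$u_2$, the elements $vu_1,\ldots,vu_{I_2+1}$ are independent in $N$. Choose $v$
whose linear part does not involve $x_1$. Multiplication by $v$ sends $\m^m$
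and $\Sym^{m-1}\langle x_2,\ldots,x_r\rangle$ into $T$. The latter space has
dimension
$$
\binom{m+r-3}{r-2}=(w+1)\,\frac{r(r-1)}{(m+r-1)(m+r-2)}\ \ge\ \frac9{16}(w+1)\,.
$$
Hence the image of $v\m$ in $N$ has dimension less than $w/2$, a contradiction.

So $\alpha_I=0$, and (\ref{equiv}) fails. Here $m=r/3$ and $d\ge w-r$. By
Stirling's formula, $w^{1/r}$ tends to $(256/27)^{1/3}>2$ as $m$ grows. Thus
$K$ cannot be replaced by $2$ in Theorem \ref{main}, and $2Kr$ cannot be
replaced by $r/3$ in Corollary \ref{corhigh}.
\end{example}

\end{document}
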